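\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\UD}{\operatorname{UD}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\sqf}{\operatorname{sqf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Vanishing coefficients]{Vanishing coefficients of characteristic
polynomials: beyond the fixed point method}
\author{Claude}
\date{Autonomous unpublished manuscript}

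\begin{abstract}
Reichstein and Youssin proved that certain equations in the coefficients of the
characteristic polynomial have no nontrivial solutions in generic division
algebras and field extensions of degree $n$. We determine, in every
characteristic, exactly when their main system is solvable in their tensor
product of symbol algebras, and we extend their theorem on the universal
division algebra accordingly. In characteristic $0$ and square-free degree, our
criterion is also necessary for the universal division algebras if and only if
Albert's cyclicity conjecture holds. For the general field extension we show that
the divisibility hypotheses required by the fixed point method can be weakened or
dropped. For example, $\tr(x^m)\ne0$ for all $x\ne0$ if $m\ge 2n$, or if $m$ is
even and $m\ge \exp(C\sqrt{\log n})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a field extension of $F$, or a central simple $F$-algebra, of degree
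$n\ge2$. Write the (reduced) characteristic polynomial of $x\in A$ as
\[ T^n+\sigma^{(1)}(x)T^{n-1}+\dots+\sigma^{(n)}(x)\, . \]
Several classical problems ask whether some of these coefficients can be made to
vanish for a nonzero $x$.

\begin{example}
(Hermite, Joubert; see~\cite{kraft}) In characteristic $0$, the system
$\sigma^{(1)}(x)=\sigma^{(3)}(x)=0$ has a nonzero solution in every field
extension of degree $5$ or $6$. Degrees in which this fails were found by
Reichstein~\cite{r}, and later by Nguyen~\cite{nguyen}, who proved a conjecture of
Brassil and Reichstein.
\end{example}

\begin{example} \label{ex.cyclic}
A division algebra of prime degree $p$ is cyclic if and only if
$\sigma^{(1)}(x)=\dots=\sigma^{(p-1)}(x)=0$ has a nonzero
solution~\cite[Chapter XI]{albert}. Albert's conjecture says that this is always
so. It is classical for $p=2,3$, and was recently proved for $p=5$ by Belmans and
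Van den Bergh~\cite{bv}. It is open for $p\ge7$.
\end{example}

\begin{example} \label{ex.ry}
(Reichstein and Youssin~\cite[Theorem 1.5 and Remark 4.6]{ry}) Consider the system
\begin{equation} \label{e.main}
\left\{\begin{array}{l}
\sigma^{(i)}(x_1)=\dots=\sigma^{(i)}(x_m)\\
\sigma^{(j)}(x_1\cdots x_m)=0\, ,
\end{array}\right.
\end{equation}
where $1\le i,j\le n$ and $m\ge1$. If $\Char(k)\nmid n!$ and every prime factor of
$n$ divides both $i$ and $m$, then \eqref{e.main} has no nontrivial solutions in
the algebras $D_n$, $\UD(n)$ and $L_n$ defined below. Under divisibility
hypotheses of a similar kind, the system $\tr(x^{m_1})=\tr(x^{m_2})=0$ has no
nontrivial solutions in $L_n$~\cite[Theorem 1.7]{ry}.
\end{example}

The proofs in~\cite{ry} exhibit a finite abelian group acting without fixed
points on the variety of solutions. In this paper we find the exact range of
their main theorem for $D_n$. We then give obstructions which apply even when
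every abelian subgroup has a fixed point.

\subsection*{Notational conventions}
We follow the notation of~\cite{ry}. The ground field is $k$, and $\sqf(n)$ is the
product of the distinct primes dividing $n$. We write $r(n)$ for the product of
those that differ from $\Char(k)$. A solution is \emph{trivial} if all the unknowns
are $0$.

The \emph{universal division algebra} $\UD(n)$ is generated by two generic
$n\times n$ matrices over $k$. The \emph{general field extension} $L_n/K_n$ is
obtained from $K_n=k(a_1,\dots,a_n)$ by adjoining a root of
$T^n+a_1T^{n-1}+\dots+a_n$.

Write $n=p_1\cdots p_s$ as a product of primes. Then $D_n$ is the tensor product
over $k(z_1,w_1,\dots,z_s,w_s)$ of the $s$ algebras with generators $X_a,Y_a$ and
relations
\[ X_a^{p_a}=z_a,\quad Y_a^{p_a}=w_a,\quad
\begin{cases} Y_aX_a=\zeta_{p_a}X_aY_a&\text{if $p_a\ne\Char(k)$,}\\
Y_aX_a-X_aY_a=1&\text{if $p_a=\Char(k)$.}\end{cases} \]
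In statements about $D_n$ we assume that $k$ contains the primitive roots of unity
$\zeta_{p_a}$ used here. If $\Char(k)\nmid n$, this is the algebra $D_n$
of~\cite{ry}. Finally, for $c\mid n$ we define $b_c(i)\in k$ to be the binomial
coefficient $\binom{n/c}{i/c}$ if $c\mid i$, and $0$ otherwise.

\subsection*{Main results}

\begin{thm} \label{thm.A}
Let $k$ have any characteristic, and put $r=r(n)$. The system \eqref{e.main} has no
nontrivial solutions in $D_n$ if and only if

\smallskip
(i) $m=1$, or $b_c(i)\ne0$ for every divisor $c$ of $r$, and

(ii) $b_c(j)\ne0$ for every divisor $c$ of $r/\gcd(r,m)$.

\smallskip\noindent
If (i) and (ii) hold, then there are no nontrivial solutions in $\UD(n)$ either.
Moreover, neither algebra acquires one over a finite extension of its center whose
degree is not a sum of (possibly repeated) prime divisors of $n$.
\end{thm}

When $\Char(k)\nmid n!$ and $m\geq2$, the conditions say that $\sqf(n)$ divides
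$i$ and $jm$; their sufficiency in this case is contained in~\cite[Theorem 4.4]{ry}.
The last assertion extends~\cite[Remark 4.7]{ry}, where $n$ is a prime power and
$\Char(k)=0$. As a consequence, parts (b) and (c) of~\cite[Corollary 1.6]{ry} become
equivalences.

\begin{cor} \label{cor.A}
(a) $\UD(n)$ contains nonzero elements $x_1,\dots,x_m$ of equal norm with
$\tr(x_1\cdots x_m)=0$ if and only if $\Char(k)\mid n$ or $\sqf(n)\nmid m$.

(b) $\UD(n)$ has an element of trace $0$ and norm $1$ if and only if
$\Char(k)\mid n$.
\end{cor}

Our second theorem replaces $\sqf(n)$ by $\sqf(N)$ for a proper divisor $N$ of $n$.
Here and in Theorem~\ref{thm.C}, the assertions about $L_n$ follow for every field
of characteristic $0$ by extension of scalars.

\begin{thm} \label{thm.B}
For every $d\ge3$ there is a constant $B(d)$ with the following property. Let $k$ be
algebraically closed of characteristic $0$, and let $n=dN$. Suppose that $\sqf(N)$
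divides $i$ and $jm$, and that each of $i,j$ either equals $n$ or lies between $B(d)$
and $n-B(d)$. Then \eqref{e.main} has no nontrivial solutions

\smallskip
(a) in $L_n$;

(b) in $\UD(n)$, provided that $d$ is prime and $\UD(d)$ is not cyclic.

\smallskip\noindent
In (a) one may replace $B(d)$ by $d^5\sqf(N)$, and by $3$ if $d=3$.
\end{thm}

For instance, if $n=3\cdot2^a$ and $j$ is even, then $\sigma^{(j)}$ has a nontrivial
zero in $L_n$ only for $j=2$ and $j=n-2$; see Example~\ref{ex.3N}. The theorem
of~\cite{ry} covers the multiples of $6$.

One would like conditions (i) and (ii) to be necessary for $\UD(n)$ as well. We do
not prove this in general. Part (b) of Theorem~\ref{thm.B} shows that in square-free
degree it is the same problem as Albert's conjecture.

\begin{cor} \label{cor.B}
Let $k$ be algebraically closed of characteristic $0$.

(a) Let $p\ge3$ and $q>\max(p,B(p))$ be primes. Then $\UD(p)$ is cyclic if and only
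if the single form $\sigma^{(q)}$ has a nontrivial zero in $\UD(pq)$.

(b) Albert's conjecture holds over all fields containing $k$ if and only if, for all
square-free $n$, the system \eqref{e.main} has a nontrivial solution in $\UD(n)$
whenever (i) or (ii) fails.

(c) If $n$ divides $60$, then \eqref{e.main} has a nontrivial solution in $\UD(n)$
if and only if (i) or (ii) fails.
\end{cor}

For traces of powers in $L_n$, one equation is enough, and no relation between the
prime factors of $n$ and those of the exponent is needed.

\begin{thm} \label{thm.C}
Let $k$ be algebraically closed of characteristic $0$, and let $n\ge3$. Then
$\tr(x^m)\ne0$ for every $x\in L_n^*$, provided that either

\smallskip
(a) $m\ge2n$, or

(b) $m$ has a prime factor $q$ such that $m\ge(3s+6)^2q^{4s-2}$, where
$s=\lceil\sqrt{\log_qn}\,\rceil$.
\end{thm}

Thus the hypotheses of~\cite[Theorem 1.7]{ry} can be dropped as soon as $m_1$ or
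$m_2$ satisfies (a) or (b). Part (b) includes every even
$m\ge\exp(C\sqrt{\log n})$, for an absolute constant $C$. Together the two parts
leave only $O(n/\log n)$ exponents; see Remark~\ref{rem.count}. With $n^2$ in place
of $2n$, part (a) follows easily from a theorem of Green on Fermat equations
(Corollary~\ref{cor.green}). We do not know the optimal bounds in
Theorem~\ref{thm.C}, or in Theorem~\ref{thm.B} for $d>3$.

Theorem~\ref{thm.A} is proved in Sections~\ref{s.lead} and~\ref{s.A} by comparing
leading terms, a technique that goes back to Amitsur~\cite{amitsur}; see
also~\cite{r}. Section~\ref{s.wr} contains two Wronskian estimates. In
Section~\ref{s.B} we apply the first to the critical values of a Laurent polynomial
and deduce Theorem~\ref{thm.B}. In Section~\ref{s.C} we combine the second with a
bound on essential dimension, and then with a topological argument, to prove
Theorem~\ref{thm.C}.

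\section{Leading terms} \label{s.lead}

\subsection*{Specialization}
The following fact is standard; cf.~\cite[Chapter 14]{saltman}.

\begin{lem} \label{lem.spec}
Let $A$ be a central simple algebra of degree $n$ over an infinite field $F\supset k$,
and let $Z$ be the center of $\UD(n)$. There is a $k$-embedding of $Z$ in a purely
transcendental extension $F(t)$ such that $\UD(n)\otimes_ZF(t)\simeq A\otimes_FF(t)$.
Hence a system of homogeneous equations such as \eqref{e.main} has a nontrivial
solution in $A$ if it has one in $\UD(n)$. The same holds for $L_n/K_n$ and a separable
field extension $A/F$ of degree $n$.
\end{lem}

\begin{proof}
Send the two generic matrices to two linear combinations of a basis of $A$ with
independent indeterminate coefficients. Over $\overline F(t)$ these become matrices
with algebraically independent entries. In the field case use one such combination;
its conjugates are algebraically independent. To pass from $A\otimes F(t)$ to $A$, clear
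denominators and specialize $t$.
\end{proof}

\subsection*{A matrix model}
Let $F\supset k$ be a field containing the required roots of unity. Form $D_N$ over the
ground field $F$, with $N=p_1\cdots p_s$, and call its center $K$. Put
$\alpha_a=z_a^{1/p_a}$ and $\beta_a=w_a^{1/p_a}$. We split the $a$th factor of $D_N$ as
follows.

If $p_a\ne\Char(k)$, send $X_a\mapsto\alpha_aP_a$ and $Y_a\mapsto\beta_aQ_a$, where
$P_a$ is the matrix of a $p_a$-cycle and $Q_a$ is a diagonal matrix with
$Q_a^{p_a}=1$ and $Q_aP_a=\zeta_{p_a}P_aQ_a$. If $p_a=\Char(k)$, send
$X_a\mapsto\alpha_a+T$ and $Y_a\mapsto\beta_a+d/dT$, acting on polynomials in $T$
modulo $T^{p_a}$. In both cases the images generate the full matrix algebra over
$\overline K$. So $D_N$ is central simple of degree $N$, and we regard it as a
subalgebra of $\Mat_N(\overline K)$.

Let $v$ be the valuation of $K$ given by minus the lexicographic degree in
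$z_1,w_1,\dots,z_s,w_s$. Its residue field is $F$. Extend $v$ to $\overline K$ in any
way, and write $o(1)$ for a matrix whose entries have positive value. The monomials
$u_\gamma=\prod X_a^{\gamma_a}Y_a^{\gamma'_a}$, with $0\le\gamma_a,\gamma'_a<p_a$, form
a basis of $D_N$, and
\[ u_\gamma=\tau_\gamma\,(U_\gamma+o(1)),\qquad
\tau_\gamma=\prod\alpha_a^{\gamma_a}\beta_a^{\gamma'_a}. \]
Here $U_\gamma$ is the tensor product of the matrices
$P_a^{\gamma_a}Q_a^{\gamma_a'}$ for $p_a\ne\Char(k)$ and of identity matrices for
$p_a=\Char(k)$. The values $v(\tau_\gamma)$ are distinct modulo $v(K^*)$, and
$Nv(\tau_\gamma)\in v(K^*)$.

Let $U$ be a power of $U_\gamma$, and let $c$ be its order in $\PGL_N$. Each tensor
factor of $U$ is scalar or has a coset of $\mu_{p_a}$ as its set of eigenvalues. Hence
$c\mid r(N)$, and the eigenvalues of $U$ form a coset $\theta\mu_c$, each occurring
$N/c$ times; cf.~\cite[Lemma 3.3]{ry}. Define $\Phi_{M,e}$ by
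\[ \prod_{a=1}^d(1-\lambda_aT)^M=\sum_e\Phi_{M,e}(\lambda_1,\dots,\lambda_d)\,T^e . \]
If $y$ is a $d\times d$ matrix with eigenvalues $y_1,\dots,y_d$, then
\begin{equation} \label{e.coef}
\sigma^{(i)}(y\otimes U)=
\begin{cases}\theta^i\,\Phi_{N/c,\,i/c}(y_1^c,\dots,y_d^c)&\text{if $c\mid i$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

\subsection*{The reduction}
Let $R$ be a separable field extension of $F$ of degree $d$, or a central division
$F$-algebra of degree $d$. Embed $R$ in $\Mat_d(\overline F)$ in the usual way, so that
$R\otimes_FD_N\subset\Mat_{dN}(\overline K)$.

\begin{prop} \label{prop.lead}
Suppose that for all $y\in R^*$ and all $\gamma$,

\smallskip
(a) $m=1$ or $\sigma^{(i)}(y\otimes U_\gamma)\ne0$, and

(b) $\sigma^{(j)}(y\otimes U_\gamma^m)\ne0$.

\smallskip\noindent
Then \eqref{e.main} has no nontrivial solutions in $R\otimes_FD_N$. If $R=F$, it has
none in $D_N\otimes_KK'$, for any finite extension $K'/K$ whose degree is not a sum of
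prime divisors of $N$.
\end{prop}

\begin{proof}
In the first case put $K'=K$. In general, $[K':K]$ is the sum of the degrees of the
henselizations at the extensions of $v$ to $K'$. One of these degrees is therefore
prime to $N$. Choose $v$ on $\overline K$ to induce that extension. The ramification
index divides the local degree, so the $v(\tau_\gamma)$ remain distinct modulo
$v(K'^*)$.

Write a nonzero element of the algebra as $x=\sum y_\gamma u_\gamma$. Each nonzero
$y_\gamma$ has the form $\lambda_\gamma(y+o(1))$ with $\lambda_\gamma\in K'^*$ and
$y\in R^*$. This is clear if $R=F$. If $K'=K$, expand $y_\gamma$ in an $F$-basis of $R$
and divide by a coefficient of least value. Since the values
$v(\lambda_\gamma\tau_\gamma)$ are distinct,
\[ x=\mu\,(y\otimes U_\gamma+o(1)) \]
for a scalar $\mu$, some $y\in R^*$, and an index $\gamma$ which is determined by
$v(\mu)$.

Suppose $(x_1,\dots,x_m)$ is a nontrivial solution. If $m\ge2$, then (a) shows that
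$v(\sigma^{(i)}(x))=i\,v(\mu)$ for every $x\ne0$. So all the $x_a$ are nonzero, and
they have the same $v(\mu)$ and the same $\gamma$. For every $m$ it follows that
$x_1\cdots x_m=\mu'(y'\otimes U_\gamma^m+o(1))$ with $\mu'\ne0$ and $y'\in R^*$. By (b),
$\sigma^{(j)}(x_1\cdots x_m)\ne0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm.A}} \label{s.A}

Take $R=F$ and $N=n$. By \eqref{e.coef}, if $U$ has order $c$ in $\PGL_n$, then
$\sigma^{(i)}(U)\ne0$ exactly when $b_c(i)\ne0$. If $U_\gamma$ has order $c$, then
$U_\gamma^m$ has order $c/\gcd(c,m)$, which divides $r/\gcd(r,m)$. Thus (i) and (ii)
give the hypotheses of Proposition~\ref{prop.lead}. This proves the nonexistence
assertions for $D_n$, over any ground field containing $k$.

For $\UD(n)$, apply Lemma~\ref{lem.spec} to the algebra $D_n$ over $\overline k$, with
center $K$. Then $\UD(n)\otimes_ZK(t)$ is the algebra $D_n$ over $\overline k(t)$.
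Suppose $[Z':Z]$ is not a sum of prime divisors of $n$. It is a sum of degrees of
residue fields of the $K(t)$-algebra $Z'\otimes_ZK(t)$, so one of these fields, $K'$,
has degree which is not such a sum either. A nontrivial solution in
$\UD(n)\otimes_ZZ'$ would give one in $D_n\otimes_K K'$, which is impossible.

Conversely, let $c\mid r$, and let $u\in D_n$ be a product of generators $X_a$, one for
each prime dividing $c$. It is a scalar multiple of a matrix $U_\gamma$ of order $c$. If
$m\ge2$ and $b_c(i)=0$, then $(u,0,\dots,0)$ is a solution. If $c\mid r/\gcd(r,m)$ and
$b_c(j)=0$, then $U_\gamma^m$ has order $c$ and $(u,\dots,u)$ is a solution. \qed

\begin{proof}[Proof of Corollary~\ref{cor.A}]
If $\Char(k)\mid n$, then $1$ has trace $0$ and norm $1$. So assume
$\Char(k)\nmid n$. If $\sqf(n)\mid m$, Theorem~\ref{thm.A} with $i=n$ and $j=1$ shows
that the elements in (a) do not exist. Applying this to $(x,1,\dots,1)$ with $m=n$
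proves (b).

Now let $p$ be a prime dividing $n$ but not $m$. Let $A_p$ be the $p$-primary tensor
factor of $\UD(n)$, of degree $p^a$. Choose $0\ne y\in A_p$ of trace $0$, and let $\nu$
be its norm in $A_p$. Choose integers $e,f$ with $1+ep^a=mf$. Put $x_2=\dots=x_m=y^f$
and $x_1=\nu^ey^{1-f(m-1)}$. These elements all have norm $\nu^f$ in $A_p$, and their
product $\nu^ey$ has trace $0$.
\end{proof}

\section{Wronskians} \label{s.wr}

From now on $k$ is algebraically closed of characteristic $0$. The first lemma is a form
of the argument of Brownawell and Masser~\cite{bm} and Voloch~\cite{voloch}.

\begin{lem} \label{lem.wr1}
Let $C$ be a smooth projective curve of genus $g$, let $W\subset k(C)$ be a subspace of
dimension $\rho\ge1$, and let $\Sigma\subset C$ be finite. Let $\beta_P$ $(P\in C)$ be
real numbers, almost all zero. Suppose that for each $P\in\Sigma$ some basis
$u_1,\dots,u_\rho$ of $W$ has $\sum v_P(u_a)\ge\beta_P$, and that for $P\notin\Sigma$
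every $u\in W$ has $v_P(u)\ge\beta_P/\rho$. Then
\[ \sum_P\beta_P\le\binom\rho2(2g-2+|\Sigma|)\, . \]
\end{lem}

\begin{proof}
The Wronskian of a basis is a nonzero rational section of the $\binom\rho2$th power of
the canonical bundle. Up to a constant it does not depend on the basis. Its order at
$P\in\Sigma$ is at least $\beta_P-\binom\rho2$. Multiplying a basis by a function $f$
multiplies the Wronskian by $f^\rho$, so its order at $P\notin\Sigma$ is at least
$\beta_P$. Now take degrees.
\end{proof}

\begin{lem} \label{lem.wr2}
Let $f_0,\dots,f_\rho$ be nonzero polynomials in several variables, with $\rho\ge2$ and
$\sum c_af_a^m=0$ for some $c_a\in k^*$. Suppose that the partial derivatives of order
$\le e$ of the vector $(f_1^m,\dots,f_\rho^m)$ span a $\rho$-dimensional space over the
field of rational functions. Then $m<(\rho+1)e$.
\end{lem}

\begin{proof}
Clearly $e\ge1$, so we may assume $m>e$. By Leibniz's rule we may also assume that the
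$f_a$ have no common factor. Let $\Delta\ne0$ be the determinant of $\rho$ of the
derivatives. Omitting $f_b$ instead of $f_0$ changes $\Delta$ by a nonzero constant.
Given an irreducible polynomial, omit an $f_b$ that it does not divide; in this way we
see that $(f_0\cdots f_\rho)^{m-e}$ divides $\Delta$. Omitting an $f_b$ of the largest
degree $D$ gives $\deg\Delta<m(\sum\deg f_a-D)$. Hence
$mD<e\sum\deg f_a\le e(\rho+1)D$.
\end{proof}

\begin{cor}[Green~\cite{green}] \label{cor.green}
If $m\ge d^2$, the $m$th powers of at most $d$ pairwise nonproportional nonzero
polynomials are linearly independent over $k$.
\end{cor}

\begin{proof}
A minimal relation has $\rho+1\le d$ terms, with $\rho\ge2$. By the Wronskian criterion
for linear independence, Lemma~\ref{lem.wr2} applies with $e=\rho-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm.B}} \label{s.B}

In view of \eqref{e.coef} we must study the equation $\Phi_{M,e}=0$. Let $0<e<dM$, and put
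$e'=dM-e$ and $\kappa=\min(e,e')$. Let $\lambda_1,\dots,\lambda_d$ be distinct nonzero
rational functions on a smooth projective curve $C$ of genus $g$, with
$\Phi_{M,e}(\lambda_1,\dots,\lambda_d)=0$.

\subsection*{Critical values}
The equation says that $T^{-e'}\prod(T-\lambda_a)^M$ has zero constant term. So there is a
unique Laurent polynomial $S$ without constant term such that
\[ TS'(T)=T^{-e'}\prod_{a=1}^d(T-\lambda_a)^M . \]
Put $s_a=S(\lambda_a)$. The $s_a$ are not all equal. Otherwise the polynomial
$T^{e'}(S-s_1)$, of degree $dM$, would have $d$ roots of multiplicity $M+1$.

Fix $P\in C$ and write $v=v_P$. Expand the $\lambda_a$ as Laurent series at $P$, and number
them in increasing lexicographic order, using a total order on $k$ in which $0$ is least. Put
$\omega_a=v(\lambda_a)$ and $\nu_a=v(\lambda_a-\lambda_{a+1})$. Then
\begin{equation} \label{e.order}
\omega_{a+1}=\min(\omega_a,\nu_a),\qquad
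v(\lambda_a-\lambda_b)=\min(\nu_a,\dots,\nu_{b-1})\quad(a<b).
\end{equation}
In particular $\omega_1\ge\dots\ge\omega_d$. Define
\begin{align*}
\delta_P&=\frac\kappa d(\omega_1-\omega_d)+\sum_{a=1}^{d-1}(\nu_a-\omega_{a+1})\ \ge0,\\
\epsilon_P&=M\sum_{a\ne b}v(\lambda_a-\lambda_b)
 +\Bigl(M-e'-\frac ed\Bigr)\sum_a\omega_a .
\end{align*}
Principal divisors have degree $0$, so $\sum_P\epsilon_P=0$. The next lemma is a local
estimate in the spirit of Varchenko's product formula for determinants of
periods~\cite{varchenko}.

\begin{lem} \label{lem.local}
There are real numbers $t_a\le v(s_a-s_{a+1})$, $1\le a<d$, with
$\sum t_a\ge\epsilon_P+\delta_P$. If $\delta_P=0$, then
$v(s_a)\ge\epsilon_P/(d-1)$ for every $a$.
\end{lem}

\begin{proof}
Consider the concave function $\varphi(x)=-e'x+M\sum_b\min(x,\omega_b)$. It is the Gauss
valuation of $TS'$ for which $T$ has value $x$. The coefficients of $S$ and $TS'$ have the
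same values, so $v(s_a)\ge\varphi(\omega_a)$. If $\delta_P=0$, then all $\omega_a$ and $\nu_a$
equal some $\omega$, and $\varphi(\omega)=e\omega=\epsilon_P/(d-1)$. This is the second
assertion.

Put $\mu_a=\sum_{b=1}^d\min(\nu_a,v(\lambda_a-\lambda_b))$ and
\[ t_a=M\mu_a-e'\omega_{a+1}+(\nu_a-\omega_{a+1})
-\max\bigl(0,\varphi(\omega_{a+1})-\varphi(\omega_a)\bigr). \]
If $\nu_a=\omega_{a+1}$, then $\mu_a=\sum_b\min(\omega_{a+1},\omega_b)$. Hence
$t_a=\min(\varphi(\omega_a),\varphi(\omega_{a+1}))\le v(s_a-s_{a+1})$. If
$\nu_a>\omega_{a+1}$, then $\omega_a=\omega_{a+1}$. With $h=\lambda_{a+1}-\lambda_a$, expand
$hS'(\lambda_a+hu)$ as a power series in $u$. Its coefficients tend to $0$ and have value at
least $\nu_a-(e'+1)\omega_a+M\mu_a=t_a$. Integrating termwise from $u=0$ to $u=1$ again gives
$t_a\le v(s_a-s_{a+1})$.

We now add up the $t_a$. By \eqref{e.order},
\[ \mu_a=\sum_{b\le a}v(\lambda_b-\lambda_{a+1})+\sum_{b>a}v(\lambda_a-\lambda_b),
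\quad\text{so}\quad \sum_a\mu_a=\sum_{a\ne b}v(\lambda_a-\lambda_b). \]
By concavity, the maxima in the definition of the $t_a$ add up to
$\max_a\varphi(\omega_a)-\varphi(\omega_1)$. Also
$\varphi(\omega_1)=-e'\omega_1+M\sum\omega_a$. It therefore remains to prove that
\[ \max_a\varphi(\omega_a)\le\frac ed\sum_a\omega_a-\frac\kappa d(\omega_1-\omega_d). \]
List each $\omega_a$ exactly $M$ times. Then $\varphi(x)$ is at most the sum of the $e$
smallest entries of this list, and we claim that this sum is at most the right side. Both are
linear on the cone $\omega_1\ge\dots\ge\omega_d$, and they agree on constant lists. So it is
enough to consider a list of $b$ zeros and $dM-b$ ones, with $M\le b\le dM-M$. For this list,
\[ \frac{e(dM-b)}{dM}-\max(0,e-b)=\frac{\min(e(dM-b),\,e'b)}{dM}\ge\frac\kappa d\, . \qedhere \]
\end{proof}

\subsection*{A global inequality}
Let $\Sigma=\{P:\delta_P>0\}$ and
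\[ H(\lambda)=\sum_P\bigl(\max_av_P(\lambda_a)-\min_av_P(\lambda_a)\bigr). \]
At a point of $\Sigma$, either the $\omega_a$ are not all equal or some $\lambda_a/\lambda_b$
takes the value $1$. Since $\deg(\lambda_a/\lambda_b)\le H(\lambda)/2$, we have
\begin{equation} \label{e.H}
|\Sigma|\le\frac{d^2}2H(\lambda),\qquad \sum_P\delta_P\ge\frac\kappa dH(\lambda).
\end{equation}
Let $W$ be the $k$-span of the differences $s_a-s_b$, and let $\rho=\dim W$. Thus
$1\le\rho\le d-1$.

\begin{lem} \label{lem.global}
Suppose that $\rho=d-1$, or that $d$ is prime and an automorphism of $C$ permutes the
$\lambda_a$ cyclically. Then
\[ \sum_P\delta_P\le\frac{(d-1)(\rho-1)}2\,(2g-2+|\Sigma|)\, . \]
\end{lem}

\begin{proof}
Let $V\subset k^d$ be the space of vectors with coordinate sum $0$, and let
$\pi\colon V\to W$ send $(c_a)$ to $\sum c_as_a$. We claim that
\begin{equation} \label{e.rank}
\dim\pi(V')\ge\frac\rho{d-1}\dim V'
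\end{equation}
for every subspace $V'\subset V$ defined over $\bbQ$. This is clear if $\rho=d-1$. In the other
case $\ker\pi$ is stable under a $d$-cycle. It is thus the kernel of the spectral projection
$\Pi$ onto a sum of $\rho$ eigenlines of that cycle. Regard $\Pi$ as a complex matrix with
entries in $\bbQ(\zeta_d)$. Its Galois conjugates $\Pi'$ are orthogonal projections, and their
average is $\rho/(d-1)$ times the identity of $V$. They all have the same rank on $V'$. This
rank is at least $\tr(\Pi_{V'}\Pi')$, where $\Pi_{V'}$ is the orthogonal projection onto $V'$.
Averaging gives \eqref{e.rank}.

Fix $P$, and list the $d-1$ differences of Lemma~\ref{lem.local} in order of decreasing $t_a$.
Keep those which are not in the span of their predecessors. This gives a basis of $W$. By
\eqref{e.rank}, at least $l\rho/(d-1)$ of the first $l$ differences are kept, with equality for
$l=d-1$. By partial summation, the values of the basis elements add up to at least
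$\frac\rho{d-1}\sum t_a$. So Lemma~\ref{lem.wr1} applies with
$\beta_P=\frac\rho{d-1}(\epsilon_P+\delta_P)$, and the result follows from $\sum\epsilon_P=0$.
\end{proof}

\subsection*{Roots of polynomials}

\begin{prop} \label{prop.B}
For every $d\ge3$ there is a constant $B(d)$ with the following property. Let $y_1,\dots,y_d$ be
the roots of an irreducible polynomial of degree $d$ over $k(t_1,\dots,t_l)$, with Galois group
$G$. Assume that $G=\Sym_d$ or that $d$ is prime. If $\Phi_{M,e}(y_1^c,\dots,y_d^c)=0$ and
$c\kappa\ge B(d)$, then all the ratios $y_a/y_b$ lie in $k$.
\end{prop}

\begin{proof}
Suppose that some ratio is not constant. By Bertini's irreducibility theorem, the splitting field
restricts on a general line of $\mathbb A^l$ to a connected $G$-cover $C\to\mathbb P^1$. We may
assume that the ratio remains nonconstant on $C$, so that $H_0=H(y)>0$. Below, $C_1,C_2,C_3$ depend
only on $d$.

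Let $\mathbf m\in\bbZ^d$ be a nonzero vector with sum $0$. The space of such vectors over $\bbQ$ is
an irreducible representation of $G$. Hence a positive power of each $y_a/y_b$ is a product of
integer powers of conjugates of the monomial $y^{\mathbf m}$. These conjugates have equal degrees, so
\begin{equation} \label{e.mono}
\deg(y^{\mathbf m})\ge\varepsilon H_0,
\end{equation}
where $\varepsilon>0$ depends only on $\mathbf m$ and $G$. In particular no $y_a/y_b$ with $a\ne b$ is
constant, and the functions $\lambda_a=y_a^c$ are distinct.

If $P$ is a ramification point, an element of its stabilizer takes some $y_a$ to $y_b$ with $b\ne a$.
Then $P$ is a zero of $(y_b/y_a)^{d!}-1$. The Riemann--Hurwitz formula therefore gives
$2g-2\le C_1H_0$.

Lemma~\ref{lem.global} applies: if $G=\Sym_d$, then $\ker\pi$ is a proper subrepresentation of $V$, so
$\rho=d-1$. Since $H(\lambda)=cH_0$, that lemma and \eqref{e.H} give
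\[ \frac\kappa d\,cH_0\le\binom{d-1}2\Bigl(C_1+\frac{cd^2}2\Bigr)H_0 . \]
Hence $\kappa\le C_2$.

It remains to bound $c$. Divide the equation $\Phi_{M,e}(\lambda)=0$ by $(\lambda_1\cdots\lambda_d)^M$
if $e>e'$. It becomes a nontrivial linear relation among Laurent monomials in the $\lambda_a$, all of the
same total degree, with exponents of absolute value at most $C_2$. Choose a minimal dependent subset
$u_0,\dots,u_{\rho'}$. Then $\rho'\geq1$ is bounded in terms of $d$, and any $\rho'$ of the $u_a$ form a
basis of their span. Apply Lemma~\ref{lem.wr1} with $\beta_P=\sum_av_P(u_a)-\min_av_P(u_a)$. For the
exceptional set take the points, at most $H_0$ in number, where the $v_P(y_a)$ are not all equal. We get
\[ \deg(u_1/u_0)\le\sum_P\beta_P\le\binom{\rho'}2(C_1+1)H_0 . \]
But $u_1/u_0=(y^{\mathbf m})^c$ for one of finitely many nonzero vectors $\mathbf m$ with sum $0$. By
\eqref{e.mono}, $c\le C_3$. Any $B(d)>C_2C_3$ will do.
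\end{proof}

\begin{prop} \label{prop.B2}
Let $d\ge3$, and let $y_1,\dots,y_d$ be the conjugates of an element of $L_d\setminus K_d$. Then no ratio
$y_a/y_b$ with $a\ne b$ is constant. If $\Phi_{M,e}(y_1^c,\dots,y_d^c)=0$, then $\kappa<d^5$; if moreover
$d=3$, then $c\kappa\le2$.
\end{prop}

\begin{proof}
The $y_a$ are distinct rational functions on $\mathbb A^d$, permuted by $\Sym_d$. If $y_a/y_b$ were
constant, a transposition fixing $b$ and moving $a$ would fix $y_a$, which is absurd.

Put $\lambda_a=y_a^c$ and define $s_a\in k(\mathbb A^d)$ as before. By irreducibility of $V$, the functions
$s_a-s_d$, $a<d$, are linearly independent. Choose a polynomial map $\mathbb A^1\to\mathbb A^d$ through
sufficiently many general points. Along it these functions remain independent, and the $\lambda_a$ remain
nonzero with nonconstant ratios. Lemma~\ref{lem.global} with $C=\mathbb P^1$ gives
\[ \sum_P\delta_P\le\binom{d-1}2(|\Sigma|-2). \]
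Together with \eqref{e.H}, this shows that $\kappa<d^5$. Suppose $d=3$ and $c\kappa\ge3$. The $\omega_a$ are
multiples of $c$, so $\delta_P\ge1$ for all $P\in\Sigma$. Then $|\Sigma|\le|\Sigma|-2$, a contradiction.
\end{proof}

\subsection*{Conclusion of the proof}
In case (a) take $R=L_d$ and $F=K_d$. In case (b) take $R=\UD(d)$, with center $F$. In case (a), the algebra
$R\otimes_FD_N$ contains the field $(R\otimes_FK)(X_1,\dots,X_s)$, which has degree $n$ over $K$. In case (b)
it is central simple of degree $n$. By Lemma~\ref{lem.spec}, it suffices to verify the hypotheses of
Proposition~\ref{prop.lead}.

The order of $U_\gamma$ in $\PGL_N$ divides $i$, and that of $U_\gamma^m$ divides $j$. By \eqref{e.coef}, we
must show that
\[ \Phi_{N/c,\,l/c}(y_1^c,\dots,y_d^c)\ne0 \]
for $y\in R^*$, for $l\in\{i,j\}$, and for $c$ dividing both $l$ and $\sqf(N)$. This is clear if $l=n$ or
$y\in F$. Otherwise $c\kappa=\min(l,n-l)\ge B(d)$.

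In case (a), the ratios of the conjugates of $y$ are not constant, and Proposition~\ref{prop.B} applies. The
explicit bounds follow in the same way from Proposition~\ref{prop.B2}.

In case (b), $F$ is the field of invariants of the connected group $\PGL_d$ in the rational function field
$k(\Mat_d\times\Mat_d)$~\cite[Chapter 14]{saltman}. It is therefore algebraically closed in that field. The
characteristic polynomial of $y\notin F$ is irreducible over $F$, since $d$ is prime, and so it remains
irreducible over the rational function field. If the coefficient vanished, Proposition~\ref{prop.B} would give
$y_1^d\in k\cdot y_1\cdots y_d\subset F$. Then $y^d\in F$, and $\UD(d)$ would be cyclic. \qed

\begin{proof}[Proof of Corollary~\ref{cor.B}]
By Example~\ref{ex.cyclic} and Lemma~\ref{lem.spec}, $\UD(p)$ is cyclic if and only if all division algebras of
degree $p$ over fields containing $k$ are cyclic.

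Suppose the $p$-primary factor of $\UD(n)$ contains a noncentral $y$ with $y^p$ central. Whenever $p\nmid m$, the
characteristic polynomial of $y^m$ in $\UD(n)$ is a polynomial in $T^p$. Hence $(y,0,\dots,0)$ solves
\eqref{e.main} if $m\ge2$ and $p\nmid i$, and $(y,\dots,y)$ solves it if $p\nmid jm$. If (i) or (ii) fails, one of
these two cases occurs for some $p\mid n$.

Such a $y$ exists if the factor is cyclic of degree $p$. It also exists if the factor has degree $4$, since by a
theorem of Albert it then has a quadratic subfield~\cite[Chapter XI]{albert}. This proves the ``only if'' parts of
(a) and (b). Together with Example~\ref{ex.cyclic} and Theorem~\ref{thm.A}, it also proves (c).

If $\UD(p)$ is not cyclic, apply Theorem~\ref{thm.B}(b) with $d=p$, $N=j=q$, $i=pq$ and $m=1$. It shows that
$\sigma^{(q)}$ has no nontrivial zero in $\UD(pq)$, although (ii) fails. This completes (a) and (b).
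\end{proof}

\begin{example} \label{ex.3N}
Let $n=3N$ and $\sqf(N)\mid j$. Then $\sigma^{(j)}$ has a nontrivial zero in $L_n$ if and only if
$\min(j,n-j)\in\{1,2\}$. Necessity is Theorem~\ref{thm.B}(a). For sufficiency, replacing $x$ by $x^{-1}$ reduces us to
$j=1$, which is clear, and $j=2$. A Sylow $2$-subgroup of $\Sym_n$ is intransitive, so $L_n$ acquires a nontrivial
idempotent over an extension of $K_n$ of odd degree. On the span of this idempotent and $1$, the quadratic form
$\sigma^{(2)}$ has coefficients in $k$ and is thus isotropic. By Springer's theorem it is isotropic over $K_n$.
\end{example}

\section{Proof of Theorem~\ref{thm.C}} \label{s.C}

Let $E=k(\xi_1,\dots,\xi_n)$ be the normal closure of $L_n/K_n$. Taking conjugates identifies $L_n$ with the set of
vectors $x=(x_1,\dots,x_n)\in E^n$ such that $g(x_l)=x_{g(l)}$ for all $g\in\Sym_n$. Suppose that $x\ne0$ and
\[ x_1^m+\dots+x_n^m=0\, . \]
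After multiplying by a symmetric polynomial, we may assume that the $x_l$ are polynomials.

\subsection*{Second derivatives}
For $y\in E^n$, let $T_e(y)$ be the $E$-span of the partial derivatives of $y$ of order $\le e$, including $y$ itself.
Put $\one=(1,\dots,1)$, and give $E^n$ the standard bilinear form.

\begin{lem} \label{lem.ed}
If $y\in L_n\setminus K_n$, the image of $T_1(y)$ in $E^n/E\one$ has dimension at least $\lfloor n/2\rfloor+1$.
\end{lem}

\begin{proof}
By the Jacobian criterion, this dimension is one more than the transcendence degree of the field $E'$ generated over $k$
by the ratios of the differences $y_a-y_b$. A permutation acting trivially on $E'$ multiplies all these differences by the
same function. It thus acts as a scalar on their $k$-span, which is the standard irreducible representation of $\Sym_n$.
As $n\ge3$, the permutation is trivial. So $\Sym_n$ acts faithfully on $E'$. Buhler and Reichstein~\cite{br} proved that
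the essential dimension of $\Sym_n$ is at least $\lfloor n/2\rfloor$; that is, every subfield of $E$ containing $k$ on
which $\Sym_n$ acts faithfully has at least this transcendence degree.
\end{proof}

\begin{lem} \label{lem.T2}
If $y\in L_n^*$ has trace $0$, then $T_2(y)=\one^\perp$.
\end{lem}

\begin{proof}
The space $T_2(y)^\perp$ contains $\one$ and is stable under the semilinear action of $\Sym_n$. By Galois descent it is
spanned by elements of $L_n$. If the lemma fails, it therefore contains some $z\in L_n\setminus K_n$. Differentiating
$\langle z,y\rangle=\langle z,\partial_by\rangle=0$ and using
$\langle z,\partial_a\partial_by\rangle=0$, we see that $T_1(z)+E\one$ is orthogonal to $T_1(y)$. By Lemma~\ref{lem.ed}
the dimensions of these two spaces add up to at least $2\lfloor n/2\rfloor+3>n$, a contradiction.
\end{proof}

Apply Lemma~\ref{lem.T2} to $y=x^m$. It shows that Lemma~\ref{lem.wr2} applies to $x_1,\dots,x_n$ with $\rho=n-1$ and
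$e=2$. Hence $m<2n$, which proves part (a).

\subsection*{The cells}
We turn to part (b). By part (a) we may assume $n\ge8$. Put $Q=q^s$ and $d=(3s+6)q^{2s-1}$, so that $m\ge d^2$. Let $t$ be
the largest integer with $8Q^t\le n$. Since $n\le q^{s^2}$, we have $0\le t\le s-1$. Expanding
$n-3-4(Q+\dots+Q^t)\ge0$ in base $Q$, we can write
\[ n=\sum_{a=0}^t\ell_aQ^a+\sum_{a=1}^tQ^a, \]
with $3\le\ell_a\le Q+2$ for $a<t$ and $3\le\ell_t\le8Q+2$. Accordingly, partition $\{1,\dots,n\}$ into a row of $2t+1$
\emph{cells}
\[ I_0,\ J_1,\ I_1,\ \dots,\ J_t,\ I_t,\qquad
I_a=\mu_q^{as}\times\{1,\dots,\ell_a\},\quad J_a=\mu_q^{as}. \]
Thus each cell $C$ has the form $H_C\times B_C$, where $H_C$ is a power of $\mu_q$ and $|B_C|\ne2$. The group
$H_C\times\Sym(B_C)$ acts on $C$. We view it as a subgroup of $\Sym_n$ fixing all other indices. The linear forms
\[ \eta_{C,b,\nu}=\sum_{h\in H_C}h^{-\nu}\xi_{(h,b)}\qquad
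(b\in B_C,\ \nu=(\nu_l),\ 0\le\nu_l<q) \]
are coordinates on $\mathbb A^n$, and $h\in H_C$ multiplies $\eta_{C,b,\nu}$ by $h^\nu$.

\subsection*{The weights}
Fix real numbers $\gamma_1,\dots,\gamma_{ts}$ that are linearly independent over $\bbQ$. For
$u=(u_1,\dots,u_t)\in[0,1]^t$ put
\begin{align*}
w(I_a,l)&=\gamma_l&&(1\le l\le as),\\
w(J_a,l)&=\gamma_l&&(1\le l\le(a-1)s),\\
w(J_a,(a-1)s+l)&=\gamma_{(a-1)s+l}\cdot\min(1,\max(0,su_a-l+1))&&(1\le l\le s).
\end{align*}
As $u_a$ goes from $0$ to $1$, the last $s$ weights of $J_a$ are switched on one at a time. Grade $k[\xi_1,\dots,\xi_n]$ by
giving $\eta_{C,b,\nu}$ the weight $\sum_l\nu_lw(C,l)$.

Regard $x$ as a polynomial with coefficients in $k^n$, and let $x^u$ be its part of lowest weight. Put
$y^u_l=(x^u_l)^m$. Then $y^u\neq0$ is the part of lowest weight of $(x_1^m,\dots,x_n^m)$, and $\sum_ly_l^u=0$. If a
permutation $g$ preserves the grading, then $g(x^u_l)=x^u_{g(l)}$. Call two indices $l,l'$ equivalent if $y^u_l$ and
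$y^u_{l'}$ are nonzero and proportional over $k$. The equivalence classes will be called \emph{classes}.

\begin{lem} \label{lem.class}
The sum of the $y^u_l$ over any class is $0$. In particular $y^u$ takes at least two different values on each class.
\end{lem}

\begin{proof}
Let $\Gamma\subset\bbR$ be generated by the numbers $w(C,l)$, and let $\Gamma_0=\bigoplus\bbZ\gamma_l\subset\Gamma$. For each
$a$, at most one weight of $J_a$ lies outside $\Gamma_0$. So $\Gamma/\Gamma_0$ is generated by $t$ elements. The cokernel of
$\Hom(\Gamma,\mu_q)\to\Hom(\Gamma_0,\mu_q)$ embeds in $\operatorname{Ext}(\Gamma/\Gamma_0,\mu_q)$, and therefore has order at
most $q^t$.

For $\phi\in\Hom(\Gamma,\mu_q)$, let $h_\phi\in\prod H_C$ have coordinates $\phi(w(C,l))$. It multiplies each polynomial of
weight $\gamma$ by $\phi(\gamma)$. Since $q\mid m$, the function $l\mapsto y^u_l$ is constant on the orbits of the group
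$\{h_\phi\}$. The image of this group has index at most $q^t$ in $H_{I_a}$, and at most $q^tQ$ in $H_{J_a}$. The number of
orbits is thus at most
\[ q^t\Bigl(\sum_a\ell_a+tQ\Bigr)\le q^t(3t+9)Q\le d\, . \]
So there are at most $d$ classes, and the lemma follows from Corollary~\ref{cor.green}.
\end{proof}

\begin{lem} \label{lem.const}
The function $l\mapsto y^u_l$ is constant on each cell. It is constant on $I_{a-1}\cup J_a$ if $u_a=0$, and on $J_a\cup I_a$ if
$u_a=1$.
\end{lem}

\begin{proof}
Each of these sets has the form $C=H\times B$, where $H$ is a power of $\mu_q$, $|B|\ne2$, and $G=H\times\Sym(B)$ preserves the
grading. Indeed, in each case the weight of an $H$-eigenvector in the span of $\{\xi_l:l\in C\}$ depends only on its character.
For $u_a=1$ we take $H=\mu_q^{as}$ and $|B|=\ell_a+1$. For $u_a=0$ we take $H=\mu_q^{(a-1)s}$ and regard $J_a$ as $Q$ copies of
$H$, so that $|B|=\ell_{a-1}+Q$.

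Drop the superscript $u$, and suppose $y_l\ne0$ for some $l=(h,b)\in C$. By Lemma~\ref{lem.class} there is an index $l'$ with
$y_{l'}=\theta y_l$, where $\theta\in k^*$ and $\theta\ne1$. If $l'\notin C$, then $G$ fixes $y_{l'}$, and hence $y_l$. Since $G$ is
transitive on $C$, we are done.

Suppose instead that $l'=(h',b')\in C$. If $b'\ne b$, then $|B|\ge3$, and the stabilizers of $b$ and $b'$ generate $\Sym(B)$. Both
fix $y_{l'}$, so we may assume that $b'=b$. Then $g(y_l)=\theta y_l$ for some $g\in H$. It follows that $g(x_l)=\theta'x_l$ for a
constant $\theta'$, and $\theta'^q=1$. Thus $\theta=\theta'^m=1$, a contradiction.
\end{proof}

\subsection*{Conclusion of the proof}
Let $\Lambda(u)\subset k^n$ be the span of the coefficients of the polynomial $y^u$. It is nonzero, and only finitely many subspaces
arise in this way. For such a subspace $\Lambda$, let $A(\Lambda)$ be the set of $a\in\{1,\dots,t\}$ for which some vector of
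$\Lambda$ is not constant on $I_{a-1}\cup J_a\cup I_a$. We claim that
\begin{equation} \label{e.hall}
|A(\Lambda)|\ge\dim\Lambda\, .
\end{equation}
Let $\Lambda=\Lambda(u)$, and let $\rho$ be the number of classes at $u$. Then $\dim\Lambda\le\rho$. By Lemmas~\ref{lem.class}
and~\ref{lem.const}, $y^u$ takes at least $2\rho$ different values along the row of cells. So it changes value at no fewer than
$2\rho-1$ pairs of adjacent cells. Each such pair lies in one of the triples $(I_{a-1},J_a,I_a)$, and each triple contains two
adjacent pairs. This proves \eqref{e.hall}. In particular $t\ge1$.

Choose vectors $\Psi(\Lambda)\in\bbR^t$ as follows. The $a$th coordinate is $0$ if $a\notin A(\Lambda)$. For $a\in A(\Lambda)$ it is
negative if all vectors of $\Lambda$ are constant on $I_{a-1}\cup J_a$, and positive otherwise. Take all the nonzero coordinates, for
all $\Lambda$, to be algebraically independent over $\bbQ$. By Lemma~\ref{lem.const},
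\begin{equation} \label{e.sign}
\Psi_a(\Lambda(u))\le0\ \text{ if }u_a=0,\qquad
\Psi_a(\Lambda(u))\ge0\ \text{ if }u_a=1.
\end{equation}
For a chain $\Lambda_1\subsetneq\dots\subsetneq\Lambda_e$, the inequality \eqref{e.hall} gives $|A(\Lambda_b)|\ge b$. So we can choose
distinct indices $a_b\in A(\Lambda_b)$. The corresponding minor of the vectors $\Psi(\Lambda_1),\dots,\Psi(\Lambda_e)$ is a nonzero
polynomial in their nonzero coordinates. Hence these vectors are linearly independent.

The weights are continuous piecewise linear functions of $u$. We can therefore triangulate $[0,1]^t$ so that the set of monomials of
lowest weight in $(x_1^m,\dots,x_n^m)$ is constant on the interior of each simplex $\tau$. Write $\Lambda(\tau)$ for the corresponding
subspace. By continuity, $\Lambda(\tau')\subset\Lambda(\tau)$ whenever $\tau$ is a face of $\tau'$.

Define $f\colon[0,1]^t\to\bbR^t$ by sending the barycenter of $\tau$ to $\Psi(\Lambda(\tau))$ and extending linearly over the barycentric
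subdivision. Each value of $f$ is a convex combination of the vectors attached to a chain of subspaces. So $f$ has no zeros. On the other
hand, \eqref{e.sign} shows that $f_a\le0$ on the face $u_a=0$ and $f_a\ge0$ on the face $u_a=1$, for every $a$. By the Poincar\'e--Miranda
theorem~\cite{kulpa}, a continuous map with these properties has a zero. This contradiction proves part (b). \qed

\begin{remark} \label{rem.count}
Suppose $m$ has a prime factor $q\le n^{1/100}$. Then $q^s\le n^{0.11}$, so the bound in Theorem~\ref{thm.C}(b) is less than $\sqrt n$ for
large $n$. If $\tr(x^m)$ has a nontrivial zero in $L_n$, then $m<2n$, and either $m<\sqrt n$ or $m$ has no such prime factor. By the standard
upper bound sieve there are $O(n/\log n)$ exponents of this kind.
\end{remark}

\begin{remark}
If $\sqf(n)\nmid m$, then every abelian subgroup $H\subset\Sym_n$ has a fixed point on the hypersurface $\tr(x^m)=0$ in $\mathbb P^{n-1}$, and
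also on $\sigma^{(m)}(x)=0$ when $m\le n$. Indeed, an intransitive $H$ fixes a line pointwise, and this line meets the hypersurface. A
transitive $H$ has a character of prime order not dividing $m$, and the corresponding eigenvector lies on the hypersurface. Thus the new cases
of Theorems~\ref{thm.B}(a) and~\ref{thm.C} for a single equation cannot be obtained from the fixed point criterion
of~\cite[Proposition 2.2]{ry}.
\end{remark}

\end{document}
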